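\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\HH{\mathbb H}
\def\PP{{\cal P}}
\def\QQ{{\cal Q}}
\def\TT{{\cal T}}
\def\e{\epsilon}
\def\s{\sigma}
\def\th{\theta}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}
\def\pf{\noindent{\sl Proof.} }
\def\qed{\hfill$\diamondsuit$\medskip}

\begin{document}

\title{On the Riemann hypothesis for the zeta functions of Farey and Gauss maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We identify the eigenvalue problem for the Farey transfer operator, at complex
inverse temperature $q$, with a transmission problem for the hyperbolic Laplacian
across the sides of an ideal triangle. We deduce that the two-variable Selberg zeta
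function of the Farey--Gauss pair satisfies the Riemann hypothesis for every value
$-1\le z\le1$ of the second variable: its zeros in $\re q>1/2$ are real. This is the
real case of a theorem of Lee--Yang type, valid for $z$ in a half-disk. Both the line
$\re q=1/2$ and the half-disk are shown to be sharp near $z=1$.
\end{abstract}

\section{Introduction}

Mayer \cite{Ma2} wrote the Selberg zeta function of the modular group as a Fredholm
determinant of the transfer operator of the Gauss map at complex inverse temperature
$q$. This function satisfies the Riemann hypothesis, in the sense that it has no
non-real zeros in $\re q>1/2$. The reason is that such zeros would be non-real
eigenvalues of a Laplacian. One would like to see the result also as a theorem of
Lee--Yang type, and the hope of locating zeros of zeta functions in this way was one
motivation for Knauf's spin chain on the Farey fractions \cite{Kn}.

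The natural second variable comes from the Farey map, of which the Gauss map is an
induced version. Isola \cite{Is} studied the two maps together by means of a power
series $\QQ_z$, which gives the weight $z^n$ to the partial quotient $n$. Bonanno and
Isola \cite{BI} extended it to complex $q$. They obtained a two-variable Selberg zeta
function $Z^+(q,z)Z^-(q,z)$, whose zeros are the points where $1/z$ is an eigenvalue
of one of two signed Farey operators. For $z\ne0,\pm1$ the weight is not a character
of the modular group, and Selberg's theory does not apply.

In this paper we find the operator that takes the place of the automorphic Laplacian.
It is the Laplacian of the whole hyperbolic plane, with a weight equal to $1$ on an
ideal triangle and to $(1\mp z)/(1\pm z)$ outside it. It is self-adjoint for
$-1<z<1$. Our main result is that
\[
Z^\pm(q,z)\ne0\qquad\hbox{if}\quad \re q\ge\tfrac12,\quad \im q>0,\quad |z|\le1,
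\quad \pm\im z\le0,
\]
except for points with $z\in\{1,-1\}$ and $\re q=1/2$. In particular the Riemann
hypothesis holds along the whole segment $-1\le z\le1$, and the classical statement
is the endpoint $z=1$. For $-1<z<1$ the half-plane $\re q\ge1/2$ contains at most one
zero. For every complex $z$ with $|z|<1$ it contains only finitely many.

The paper has three further sections. Section \ref{P} introduces the operators, the
triangle, and a quotient of Gamma functions whose argument drives the proof. In
Section \ref{TO} we turn eigenfunctions into waves on the triangle (Proposition
\ref{green}) and show that the correspondence is bijective (Theorem \ref{HP}). We then
use it to locate the eigenvalues (Theorem \ref{LY}), and add a complementary estimate
at large height (Theorem \ref{high}). Section \ref{ZF} contains the Riemann hypothesis
(Theorem \ref{RH}) and its extension to all unitary twists and all subgroups of finite
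index (Theorem \ref{twist}). It ends with the sharpness statement (Proposition
\ref{sharp}) and a prime orbit theorem with square-root error (Corollary \ref{pot}).

We close with the earlier work. For real $q$ the spectral theory of these operators
was developed in \cite{Ma1}, \cite{PS}, \cite{Rug}, \cite{Is}, \cite{Pr} and
\cite{BGI}; see \cite{Al} for the Gauss operator at $q=1$. For complex $q$ and $z=1$,
the link with Maass forms is due to Efrat \cite{Ef} and to Lewis and Zagier \cite{LZ}.
The integral transform used below is the transverse Poisson transform of \cite{LZ}
and \cite{BLZ}. For complex $q$ and general weights, the closest results we know are
asymptotic in $\im q$. They are the Dolgopyat-type strip of Baladi and Vall\'ee
\cite{BV} and the gap of Arnoldi, Faure and Weich \cite{AFW} for finite alphabets.
Theorem \ref{high} belongs to that circle of ideas. The other results hold at every
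height, and as far as we know they are new. In Theorem \ref{HP} the Farey operator
plays the part of a Neumann--Poincar\'e operator (see \cite{KPS}, and compare
\cite{Bo}). That real $z$ should be special is suggested by Haagerup's theorem
\cite{Ha} that $z^{\rm word\ length}$ is positive definite on a free group. We do not
determine the zeros to the left of the critical line, and nothing here bears on the
zeros of Riemann's own function.

\section{Preliminaries}\label{P}

Throughout, $q=\s+it$ and $\e=\pm1$. Powers are principal values, and $C$ denotes a
constant which may change from line to line.

\subsection{The induced operators}

The Farey map is $F(x)=x/(1-x)$ on $[0,1/2]$ and $F(x)=(1-x)/x$ on $[1/2,1]$. On
$(1/(n+1),1/n)$ the iterate $F^n$ is the Gauss map $G(x)=\{1/x\}$, with inverse
branch $\Phi_n(w)=1/(w+n)$. Following \cite{Is} and \cite{BI}, put
\begin{align}
\PP_q^\e\psi(w)&=(w+1)^{-2q}\Big[\psi\Big(\frac w{w+1}\Big)
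 +\e\,\psi\Big(\frac1{w+1}\Big)\Big],\nonumber\\
\QQ_{q,z}f(w)&=\sum_{n\ge1}z^n(w+n)^{-2q}f\Big(\frac1{w+n}\Big).\label{Q}
\end{align}
We let $\QQ_{q,z}$ act on the Hardy space of $D=\{|w-1|<3/2\}$. Every $\Phi_n$ maps
$\overline D$ into $\{|w-1|\le1\}$. Hence $\QQ_{q,z}$ factors through the restriction
to $\{|w-1|<5/4\}$, whose singular values are $(5/6)^j$. It is therefore of trace
class when $\s>1/2$ and $|z|\le1$, and for all $q$ when $|z|<1$. With
$f^\flat(w)=(f(w)-f(0))/w$ we have
\begin{equation}\label{split}
\QQ_{q,z}f=f(0)\sum_{n\ge1}z^n(w+n)^{-2q}+\QQ_{q+1/2,z}f^\flat .
\end{equation}
By partial summation this covers also $\s>0$, $|z|=1$, $z\ne1$. For $z=1$ the sum is
the Hurwitz function $\zeta(2q,w+1)$, and (\ref{split}) gives Mayer's meromorphic
continuation to $\s>0$. We define
\[
Z^\e(q,z)=\det(1-\e\QQ_{q,z}).
\]
These functions are entire in $q$ if $|z|<1$, and jointly continuous on
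$\{\s>1/2,\ |z|\le1\}$. For $1/2+\delta\le\s\le4$ and $|z|\le1$, the $j$-th singular
value of $\QQ_{q,z}$ is at most $C_\delta e^{\pi|t|}(5/6)^j$. In this range, therefore,
\begin{equation}\label{order}
\log|Z^\e(q,z)|\le C_\delta(1+t^2).
\end{equation}

Let $\gamma$ be a primitive periodic orbit of $G$, with period $\ell(\gamma)$ and
multiplier $N(\gamma)=|(G^{\ell})'|$. Its period $p(\gamma)$ under $F$ is the sum of
its partial quotients. Mayer's trace formula (\cite{Ma1}, \cite{BI}) gives, for $\s>1$
and $|z|\le1$, the absolutely convergent product
\begin{equation}\label{euler}
Z^\e(q,z)=\prod_\gamma\prod_{k\ge0}
\Big(1-\big((-1)^k\e\big)^{\ell(\gamma)}z^{p(\gamma)}N(\gamma)^{-q-k}\Big).
\end{equation}
Thus $Z^+(q,1)Z^-(q,1)$ is the Selberg zeta function \cite{Ma2}. The dynamical zeta
function of the Farey map is given by
\begin{equation}\label{ruelle}
(1-z)\,\zeta_F(q,z)=\prod_\gamma\big(1-z^{p(\gamma)}N(\gamma)^{-q}\big)^{-1}
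=\frac{Z^-(q+1,z)}{Z^+(q,z)} .
\end{equation}

\subsection{The three-term equation}

The next statement is essentially in \cite{BI}. We include the proof because we need
the bound in a sector.

\begin{proposition}\label{three}
Let $\s>0$, $|z|\le1$ and $z\ne1$. The relation $f(w)=\psi(w+1)$ is a bijection
between the solutions of $\e\QQ_{q,z}f=f$ and the functions $\psi$, holomorphic in
$\re w>0$, with $z\PP_q^\e\psi=\psi$ and $\psi(x)\to0$ as $x\to+\infty$. Such a $\psi$
extends holomorphically to a sector $|\arg w|<\th_0$ with $\th_0>\pi/2$. There
$|\psi(w)|\le C(1+|w|)^{-2\s}$, and
\begin{equation}\label{tt}
w^{-2q}\psi(1/w)=\e\psi(w),\qquad
\psi(w)=z\Big[\psi(w+1)+(w+1)^{-2q}\psi\Big(\frac w{w+1}\Big)\Big].
\end{equation}
\end{proposition}

\pf Let $f=\e\QQ_{q,z}f$. The series (\ref{Q}) continues $f$ first to $\re w>-1/2$ and
then to $\re w>-1$. It also continues $f$ to all large $w$ with $|\arg w|<3\pi/4$. In
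this last region $|w+n|\ge(|w|+n)/C$, and the derivative of $v^{-2q}f(1/v)$ is
$O(|v|^{-2\s-1})$. Partial summation then gives $f(w)=O(|w|^{-2\s})$. So $f$ is
holomorphic and $O((1+|w|)^{-2\s})$ in a sector $|\arg w|<\th_0$ with $\th_0>\pi/2$.
The same is true of
\[
\psi(w):=z\big[f(w)+\e w^{-2q}f(1/w)\big],
\]
which plainly satisfies the first equation in (\ref{tt}). Splitting off the first term
of (\ref{Q}) gives $f(w)=\psi(w+1)$. Hence
\begin{equation}\label{lewis}
\psi(w)=z\psi(w+1)+\e z\,w^{-2q}\psi(1+1/w).
\end{equation}
Given the first equation in (\ref{tt}), the second one, the equation (\ref{lewis}) and
the equation $z\PP_q^\e\psi=\psi$ are all equivalent.

Conversely, every function in the range of $\PP_q^\e$ satisfies the first equation in
(\ref{tt}). So $z\PP_q^\e\psi=\psi$ implies (\ref{lewis}). Iterating (\ref{lewis}) and
using $\psi(x+n)\to0$, we find $f=\e\QQ_{q,z}f$ on the positive axis, and hence on $D$.
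\qed

\subsection{The ideal triangle}

Write $\tau=x+iy=e^{\xi+i\th}$ for a point of the upper half-plane $\HH$. The area
element is $d\mu=y^{-2}dx\,dy$, and the Laplacian is
\[
\Delta=y^2(\partial_x^2+\partial_y^2)=\sin^2\th\,(\partial_\xi^2+\partial_\th^2).
\]
The gradient $\nabla$ is the Euclidean one. Let $\TT$ be the ideal triangle with
vertices $-1,0,\infty$. Let $E=\{x=0\}$ be its right side and $\Omega=\{x>0\}$ the
region beyond that side. We use the isometries
\[
S\tau=-1/\tau,\qquad R\tau=-1/(\tau+1),\qquad J\tau=1/\bar\tau .
\]
The rotation $R$ and the reflection $J$ generate the six symmetries of $\TT$, and
\[
SR\tau=\tau+1,\qquad SR^2\tau=\tau/(\tau+1),\qquad SJ\tau=JS\tau=-\bar\tau .
\]
Up to the sides of $\TT$, the plane $\HH$ is the disjoint union of $\TT$, $\Omega$,
$R\Omega$ and $R^2\Omega$.

Separation of variables in $\Delta u=q(q-1)u$ leads to the equation
\begin{equation}\label{ode}
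Y''(\th)=\Big(\rho^2+\frac{q(q-1)}{\sin^2\th}\Big)Y(\th),\qquad\rho\in\R .
\end{equation}
For $\s>0$ and $c_q=\Gamma(q+\frac12)/(\sqrt\pi\,\Gamma(q))$, put
\begin{equation}\label{mehler}
Y_\rho(\th)=c_q(\sin\th)^{1-q}\int_{-\th}^{\th}e^{-\rho\phi}
(2\cos\phi-2\cos\th)^{q-1}d\phi .
\end{equation}
By the Mehler--Dirichlet formula (\cite{DLMF}, 14.12.1),
\[
Y_\rho(\th)=2^{q-1/2}\,\Gamma(q+\tfrac12)\sqrt{\sin\th}\;
{\sf P}^{1/2-q}_{-1/2+i\rho}(\cos\th),
\]
where ${\sf P}$ is the Ferrers function. So $Y_\rho$ is the solution of (\ref{ode})
which is asymptotic to $\th^q$ at $0$. From \cite{DLMF}, 14.5.1--2, we get
\begin{equation}\label{Ypi}
Y_\rho(\pi/2)=\frac{\sqrt\pi\,\Gamma(q+\frac12)}
{\Gamma(\frac{q+1+i\rho}2)\Gamma(\frac{q+1-i\rho}2)}\ne0
\end{equation}
and
\[
\Lambda(\rho):=\frac{Y_\rho'(\pi/2)}{Y_\rho(\pi/2)}
=2\,\frac{\Gamma(\frac{q+1+i\rho}2)\Gamma(\frac{q+1-i\rho}2)}
{\Gamma(\frac{q+i\rho}2)\Gamma(\frac{q-i\rho}2)} .
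\]
The function $\Lambda$ is even in $\rho$, and it is positive when $q$ is real.

\begin{lemma}\label{quad}
If $\s\ge1/2$ and $t>0$, then $0<\arg\Lambda(\rho)<\pi/2$ for all real $\rho$.
\end{lemma}

\pf Let $\alpha(w)$ be the branch of $\arg(\Gamma(w+\frac12)/\Gamma(w))$ in $\re w>0$
which vanishes on the real axis. It is harmonic, and by Stirling's formula it is
bounded in $\re w\ge1/4$. The reflection formula gives
\[
\alpha(\tfrac14+iv)=\arg\big(\Gamma(\tfrac34+iv)\Gamma(\tfrac14-iv)\big)
=\arg\sin(\tfrac\pi4+i\pi v)=\arctan(\tanh\pi v).
\]
This function of $v$ is odd, strictly increasing and less than $\pi/4$ in modulus. By
the Poisson formula, so is $v\mapsto\alpha(a+iv)$ for every $a\ge1/4$. Therefore
\[
\arg\Lambda(\rho)=\alpha\Big(\frac\s2+i\,\frac{\rho+t}2\Big)
-\alpha\Big(\frac\s2+i\,\frac{\rho-t}2\Big)\in\Big(0,\frac\pi2\Big).
\]
\qed

\section{Transfer operators}\label{TO}

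We first extend an eigenfunction from the positive axis into $\HH$. Let $\psi$ be
holomorphic in $|\arg w|<\th_0$, where $\th_0\le\pi$, and put $g(\xi)=e^{q\xi}\psi(e^\xi)$.
For $0<\th<\th_0$ define
\begin{equation}\label{poisson}
u(e^{\xi+i\th})=c_q(\sin\th)^{1-q}\int_{-\th}^\th g(\xi+i\phi)
(2\cos\phi-2\cos\th)^{q-1}d\phi .
\end{equation}
The substitution $\phi=\th v$ turns this into
\begin{equation}\label{germ}
u=(\sin\th)^q\,c_q\int_{-1}^1g(\xi+i\th v)\,k(\th,v)(1-v^2)^{q-1}dv ,
\end{equation}
where $k$ is analytic for $|\th|<\pi$, $|v|\le1$, and $k(0,v)=1$. Hence $y^{-q}u$ is
real-analytic across the positive axis, where it equals $\psi(x)$. A hat will denote
the Fourier transform in $\xi$, namely $\hat g(\rho)=\int g(\xi)e^{-i\rho\xi}d\xi$.

\begin{lemma}\label{wave}
Let $\psi$ be as in Proposition \ref{three}. Then $\hat u(\rho,\th)=\hat g(\rho)Y_\rho(\th)$
and $\Delta u=q(q-1)u$. On $\Omega\cup E$ we have
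\begin{equation}\label{bound}
|u|+y|\nabla u|\le Cy^\s(1+|\tau|)^{-2\s},
\end{equation}
\begin{equation}\label{ttu}
u\circ J=\e u,\qquad u=z\,(u\circ SR+u\circ SR^2).
\end{equation}
\end{lemma}

\pf The function $g$ and its derivatives are $O(e^{-\s|\re\xi|})$ in every closed
substrip of $|\im\xi|<\th_0$. With (\ref{germ}) this gives (\ref{bound}). The Fourier
transform of $g(\cdot+i\phi)$ is $e^{-\rho\phi}\hat g(\rho)$. So (\ref{mehler}) gives the
formula for $\hat u$, and (\ref{ode}) gives the differential equation.

Suppose that a solution of $\Delta v=q(q-1)v$ has a convergent expansion
$y^q\sum_{j\ge0}a_j(x)y^j$. Then $j(j+2q-1)a_j=-a_{j-2}''$ for $j\ge1$, where
$a_{-1}=0$. Since $\s>0$, the solution vanishes if $a_0$ does. In each equation of
(\ref{ttu}) the difference of the two sides is a solution of this form, and its
coefficient $a_0$ vanishes by (\ref{tt}). Thus (\ref{ttu}) holds near the positive
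axis, and by analyticity on all of $\Omega\cup E$. \qed

The function $v=u\circ S$ is defined on $\{x\le0\}$. It is a wave which enters $\TT$
through $E$. Adding the waves which enter through the three sides, we obtain
\begin{equation}\label{U}
U=z\,(v+v\circ R+v\circ R^2)\qquad\hbox{on }\overline\TT .
\end{equation}
Introduce the sesquilinear forms
\begin{align*}
{\cal E}(U_1,U_2)&=\int_\TT\nabla U_1\cdot\overline{\nabla U_2}\,dx\,dy
+q(q-1)\int_\TT U_1\overline{U_2}\,d\mu,\\
{\cal B}(u_1,u_2)&=\frac1{2\pi}\int_\R\Lambda(\rho)\,\hat u_1(\rho,\pi/2)\,
\overline{\hat u_2(\rho,\pi/2)}\,d\rho .
\end{align*}

\begin{proposition}\label{green}
Let $\psi$ be as in Proposition \ref{three}. Then $\Delta U=q(q-1)U$, $U\circ R=U$ and
$U\circ J=\e U$. On the side $E$ we have
\begin{equation}\label{jump}
U=(1+\e z)\,u,\qquad\partial_xU=(1-\e z)\,\partial_xu .
\end{equation}
If $\psi_1,\psi_2$ are two such functions, with the same $q$ and $\e$ and with
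parameters $z_1,z_2$, then
\begin{equation}\label{energy}
{\cal E}(U_1,U_2)=-3\,(1-\e z_1)(1+\e\bar z_2)\,{\cal B}(u_1,u_2).
\end{equation}
\end{proposition}

\pf The differential equation is clear. The symmetries follow from $R^3=1$,
$JRJ=R^{-1}$ and $v\circ J=\e v$. By (\ref{ttu}) we have $v(\tau)=\e u(-\bar\tau)$, and
$U=u+zv$ on $E$ together with first derivatives. This gives (\ref{jump}).

Apply (\ref{bound}) to each of the three terms of (\ref{U}). We get
$|U|+y|\nabla U|=O(y^{-\s})$ as $y\to\infty$ in $\TT$. The other two cusps are the
images of this one under $R$ and $R^2$. So the integrals in ${\cal E}$ converge. If we
cut the cusps off along horocycles, the horocyclic terms in Green's formula tend to
zero. The three sides contribute equally, so that
\[
{\cal E}(U_1,U_2)=3\int_0^\infty\partial_xU_1\,\overline{U_2}\,dy
=-3(1-\e z_1)(1+\e\bar z_2)\int_\R\partial_\th u_1\,\overline{u_2}\,d\xi .
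\]
Here the integrands are evaluated on $E$, where $y\partial_x=-\partial_\th$. Finally
$\partial_\th\hat u_1=\Lambda\hat u_1$ at $\th=\pi/2$, and Plancherel's theorem gives
(\ref{energy}). \qed

The relations (\ref{jump}) are transmission conditions, and they lead to the following
operator. Let $H^1$ be the space of $\Psi\in L^2(\HH,d\mu)$ with
$\nabla\Psi\in L^2(\HH,dx\,dy)$.

\begin{definition}
For a complex number $\kappa\ne0$, let $a=1$ on $\TT$ and $a=\kappa$ outside $\TT$. For
$\Psi\in H^1$ we write $H_\kappa\Psi=\lambda\Psi$ if
\begin{equation}\label{weak}
\int_\HH a\,\nabla\Psi\cdot\nabla\eta\,dx\,dy=\lambda\int_\HH a\,\Psi\eta\,d\mu
\qquad\hbox{for all }\eta\in C_c^\infty(\HH).
\end{equation}
\end{definition}

For $\kappa>0$ the form on the left is closed and non-negative on $H^1$. Thus $H_\kappa$
is then a self-adjoint operator in $L^2(\HH,a\,d\mu)$.

\begin{theorem}\label{HP}
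Let $\s>1/2$, $|z|\le1$ and $z\ne\pm1$, and put $\kappa=(1-\e z)/(1+\e z)$. Then the
kernel of $1-\e\QQ_{q,z}$ is isomorphic to the space of $\Psi\in H^1$ such that
\[
H_\kappa\Psi=q(1-q)\Psi,\qquad\Psi\circ R=\Psi,\qquad\Psi\circ J=\e\Psi .
\]
\end{theorem}

\pf Given $f$ in the kernel, put $\Psi=U$ on $\TT$ and $\Psi=(1+\e z)u$ on $\Omega$, and
extend $\Psi$ by $R$-invariance. By (\ref{jump}), $\Psi$ and $a\,\partial_x\Psi$ are
continuous across $E$. Since $\s>1/2$, (\ref{bound}) shows that $\Psi\in H^1$. So
(\ref{weak}) holds with $\lambda=q(1-q)$. The map $f\mapsto\Psi$ is injective, because
$\psi$ is the boundary value of $y^{-q}u$.

Conversely, let $\Psi$ be given. Define $u=\Psi/(1+\e z)$ on $\Omega$, then $v=u\circ S$,
and $U$ on $\TT$ by (\ref{U}). As before, $v(\tau)=\e u(-\bar\tau)$. The function
\[
u^\sharp=z(u\circ SR+u\circ SR^2)
\]
is a smooth solution of $\Delta u^\sharp=q(q-1)u^\sharp$ on $\TT\cup E\cup\Omega$. Put
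$W=U-\Psi$ on $\TT$ and $W=u^\sharp-u$ on $\Omega$, and extend $W$ by $R$-invariance. It
has finite $H^1$ norm on each of the four regions. We claim that $W=0$.

The function $W-u^\sharp$ equals $zv-\Psi$ on $\TT$ and $-u$ on $\Omega$. Both have the
trace $-u$ on $E$, so $W\in H^1$. Let $\eta$ be a test function supported in a small
ball centred on $E$, and write
\[
L_\pm(h)=\int_{\pm x>0}\big(\nabla h\cdot\nabla\eta+q(q-1)y^{-2}h\eta\big)\,dx\,dy .
\]
Since $u$ solves the equation in $\Omega$, the number $L_+(u)$ depends only on the
restriction of $\eta$ to $E$. By reflection it follows that $L_-(v)=\e L_+(u)$. Equation
(\ref{weak}) says that $L_-(\Psi)=-(1-\e z)L_+(u)$. Hence
\[
L_-(zv-\Psi)+L_+(-u)=\big(\e z+(1-\e z)-1\big)L_+(u)=0 .
\]
Thus $W$ is a weak solution of $-\Delta W=q(1-q)W$ across $E$, and so on all of $\HH$.
The spectrum of $-\Delta$ in $L^2(\HH)$ is $[1/4,\infty)$, which does not contain
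$q(1-q)$. Therefore $W=0$. This means that $\Psi=U$ on $\TT$ and that $u$ satisfies
(\ref{ttu}) on $\Omega$.

It remains to recover $\psi$. For almost every $\rho$, the function
$\hat u(\rho,\cdot)$ solves (\ref{ode}) and is square-integrable on $(0,\pi/2)$ for the
measure $d\th/\sin^2\th$. The solutions which behave like $\th^{1-q}$ at $0$ are not. So
$\hat u=m(\rho)Y_\rho(\th)$ for some function $m$. The trace of $u$ on $E$ lies in
$L^2(d\xi)$. By (\ref{Ypi}) and Stirling's formula,
\[
m(\rho)(1+|\rho|)^{-\s}e^{\pi|\rho|/2}\in L^2(\R).
\]
Hence $m=\hat g$, where $g$ is holomorphic and bounded in every closed substrip of
$|\im\xi|<\pi/2$. The function $\psi(w)=w^{-q}g(\log w)$ is holomorphic in $\re w>0$ and
tends to $0$ along the positive axis. Comparing Fourier transforms, we see that $u$ is
given by (\ref{poisson}). Multiplying (\ref{ttu}) by $y^{-q}$ and letting $y\to0$, we
obtain (\ref{tt}). Proposition \ref{three} now provides the required $f$. \qed

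\begin{remark}
As $z\to\pm1$ the contrast $\kappa$ tends to $0$ or $\infty$, and (\ref{jump}) becomes
the Neumann or the Dirichlet condition on $\TT$. At $z=1$ this is the problem which
defines the even and the odd Maass forms. At $z=0$ we have $\kappa=1$, and the triangle
disappears.
\end{remark}

Self-adjointness restricts the eigenvalues when $z$ is real and $\s>1/2$. The identity
(\ref{energy}) gives more, because it holds on the critical line and because Lemma
\ref{quad} controls both the real and the imaginary part of ${\cal B}$.

\begin{theorem}\label{LY}
Let $\s\ge1/2$, $|z|\le1$ and $z\ne\pm1$. Suppose that $\e$ is an eigenvalue of
$\QQ_{q,z}$.
\begin{enumerate}
\item Either $\e\,t\im z>0$, or $q$ and $z$ are both real.
\item If $q$ and $z$ are real, then $\e=1$ and $q<1$. For each such $q$ there is at most
one such $z$.
\end{enumerate}
\end{theorem}

\pf Let $u$ and $U$ come from a non-zero eigenfunction. By Lemma \ref{wave} and
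(\ref{Ypi}), $\hat u(\cdot,\pi/2)$ is not identically zero. Equation (\ref{energy}) reads
\begin{equation}\label{key}
{\cal E}(U,U)+3\,\big(1-|z|^2-2i\e\im z\big)\,{\cal B}(u,u)=0 .
\end{equation}

Suppose that $t>0$ and $\e\im z\le0$. The factor in parentheses lies in the closed first
quadrant, and it is non-zero because $z\ne\pm1$. By Lemma \ref{quad}, ${\cal B}(u,u)$ lies
in the open first quadrant. So their product has positive imaginary part. On the other
hand,
\[
\im{\cal E}(U,U)=t(2\s-1)\int_\TT|U|^2d\mu\ge0 .
\]
This contradicts (\ref{key}). The case $t<0$ follows by complex conjugation. If $t=0$,
then ${\cal E}(U,U)$ is real and ${\cal B}(u,u)>0$, so (\ref{key}) forces $\im z=0$. This
proves the first statement.

Now let $q$ and $z$ be real. Then ${\cal E}(U,U)<0$ by (\ref{key}), and this requires
$q<1$. The triangle $\TT$ is the union of the six images of
\[
\TT_0=\{-1/2<x<0,\ |\tau|>1\}
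\]
under its symmetries. If $\e=-1$, then $U$ vanishes on $|\tau|=1$. Hardy's inequality on
the vertical lines of $\TT_0$ then gives
\begin{equation}\label{quarter}
\int_\TT|\nabla U|^2dx\,dy\ge\frac14\int_\TT|U|^2d\mu .
\end{equation}
Since $q(q-1)\ge-1/4$, this implies ${\cal E}(U,U)\ge0$, which is impossible. So $\e=1$.

The triangle $\TT_0$ is one half of the standard fundamental domain of the modular
group. By reflection, a function on $\TT$ which is invariant under $R$ and $J$ defines an
even function on the modular surface. The Laplacian of that surface has spectrum
$\{0\}\cup[1/4,\infty)$, and its kernel consists of the constants (\cite{Iw}, Chapter
11). So (\ref{quarter}) holds for every invariant function of finite energy and mean
zero. It follows that ${\cal E}$ cannot be negative definite on a two-dimensional space
of invariant functions.

Suppose that two values $z_1\ne z_2$ occur for the same $q$. The forms ${\cal E}$ and
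${\cal B}$ are Hermitian. Using (\ref{energy}) in both orders, we find
\[
(1-z_1)(1+z_2)\,{\cal B}(u_1,u_2)=(1-z_2)(1+z_1)\,{\cal B}(u_1,u_2).
\]
Hence ${\cal B}(u_1,u_2)=0$ and ${\cal E}(U_1,U_2)=0$. Then $U_1$ and $U_2$ span a plane
on which ${\cal E}$ is negative definite, a contradiction. \qed

\begin{remark}
By Proposition \ref{three}, this is a statement about the Farey operator. Let
$\s\ge1/2$ and $t>0$. If $\lambda\ne\pm1$ is an eigenvalue of $\PP_q^\e$ with
$|\lambda|\ge1$, in the class of functions considered there, then $\e\im\lambda<0$.
\end{remark}

The alternative $\e\,t\im z>0$ does occur, as we shall see in Section \ref{ZF}. For
$|z|<1$, however, it can occur only at bounded height. Let $\omega=(1+\sqrt5)/2$.

\begin{theorem}\label{high}
Let $0<r<1$, $\beta=\log(1/r)/(2\log\omega)$ and $\s_0>1/2-\beta$. There is a number
$t_0$ such that $\pm1$ are not eigenvalues of $\QQ_{q,z}$ when $|z|\le r$, $\s\ge\s_0$
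and $|t|\ge t_0$.
\end{theorem}

\pf By (\ref{euler}) and conjugation we may assume that $\s_0\le\s\le1$ and that $t$ is
large and positive. Constants depend only on $r$ and $\s_0$. For a word
${\bf n}=(n_1,\dots,n_k)$ put $|{\bf n}|=n_1+\dots+n_k$ and
\[
\Phi_{\bf n}(w)=\Phi_{n_1}\circ\dots\circ\Phi_{n_k}(w)=\frac{a+a'w}{b+b'w},
\qquad x_{\bf n}=\frac ab,\qquad y_{\bf n}=\frac{b'}b .
\]
Let $f=\e\QQ_{q,z}f$. Substitute this equation into itself, stopping each term as soon
as $b>\sqrt t$. This takes a bounded number of steps for given $t$, and yields
\begin{equation}\label{stop}
f(w)=\sum_{\bf n}\e^kz^{|{\bf n}|}b^{-2q}(1+wy_{\bf n})^{-2q}f(\Phi_{\bf n}(w)).
\end{equation}
The word $(n_2,\dots,n_k)$ has denominator at most $\sqrt t$, and also at most
$\omega^{|{\bf n}|-n_1}$. Hence
\[
b\le(n_1+1)\min\big(\sqrt t,\ \omega^{|{\bf n}|-n_1}\big),
\]
and therefore
\begin{equation}\label{weight}
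|z|^{|{\bf n}|}\le r^{n_1}(n_1+1)^{2\beta}b^{-2\beta}\le C(\sqrt t/b)^3\,b^{-2\beta}.
\end{equation}

Split (\ref{stop}) into blocks $K<b\le2K$, where $K=2^i\sqrt t$ and $i\ge0$. Both
$x_{\bf n}$ and $y_{\bf n}$ are reduced fractions in $(0,1]$ with denominator $b$, and each
of them determines ${\bf n}$ up to two choices. So, within a block, an interval of length
$1/t$ contains $O(K^2/t)$ of the $x_{\bf n}$ and $O(K^2/t)$ of the $y_{\bf n}$.

Let $\|\cdot\|$ be the $L^2$ norm on the rectangle
$[-4/t,1+4/t]\times[-4/t,4/t]$. The map $\Phi_{\bf n}$ sends the disk
$|w-\frac12|\le0.9$ into the disk $|w-x_{\bf n}|\le3/t$. Let $M_{\bf n}$ be the maximum of
$|f|$ on the latter. By the mean value inequality, in each block,
\begin{equation}\label{sample}
\sum M_{\bf n}^2\le Ct^2(K^2/t)\|f\|^2 .
\end{equation}

Fix a horizontal segment of the rectangle. On it, $(1+wy)^{-2q}$ equals
$(1+y\re w)^{-2it}$ times a factor which is $O(1)$ together with its derivative in
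$\re w$, uniformly for $0\le y\le1$. One integration by parts shows that the scalar product
of $(1+wy)^{-2q}$ and $(1+wy')^{-2q}$ on the segment is $O((1+t|y-y'|)^{-1})$. Apply Schur's
test and integrate in $\im w$. In each block we obtain, for arbitrary coefficients,
\begin{equation}\label{sieve}
\Big\|\sum d_{\bf n}(1+wy_{\bf n})^{-2q}\Big\|^2
\le C\,t^{-1}(K^2/t)\log t\,\sum|d_{\bf n}|^2 .
\end{equation}

Expand $f(\Phi_{\bf n}(w))$ in powers of $w-\frac12$. The $j$-th coefficient is at most
$M_{\bf n}(0.9)^{-j}$ in modulus, while $|w-\frac12|\le0.6$ on the rectangle. Apply
(\ref{sieve}) to each power, and use (\ref{weight}) and (\ref{sample}). The norm of the
$i$-th block of (\ref{stop}) is then at most
\[
C\,(t\log t)^{1/2}(K^2/t)(\sqrt t/K)^3K^{-2(\s+\beta)}\|f\|
\le C\,2^{-i}(\log t)^{1/2}\,t^{1/2-\s_0-\beta}\|f\| .
\]
Summing over $i$, we get $\|f\|\le\frac12\|f\|$ for large $t$. Hence $f=0$. \qed

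\section{Zeta functions}\label{ZF}

The zeros of $Z^\e$ are the points where $\e$ is an eigenvalue of $\QQ_{q,z}$. So the
results of the previous section translate as follows.

\begin{theorem}\label{RH}
The functions $Z^\pm$ have the following properties.
\begin{enumerate}
\item Let $\s\ge1/2$, $t\ne0$, $|z|\le1$ and $\e\,t\im z\le0$. Then $Z^\e(q,z)\ne0$,
unless $z=\pm1$ and $\s=1/2$. In particular, for $-1\le z\le1$, all zeros of $Z^+Z^-$ in
$\s>1/2$ are real.
\item There is a number $z_c\in(0,1)$ such that the following holds in the half-plane
$\s\ge1/2$, for $-1<z<1$. The function $Z^-(\cdot,z)$ has no zeros. The function
$Z^+(\cdot,z)$ has no zeros if $z<z_c$. If $z\ge z_c$ it has exactly one zero $q(z)$,
which is simple and lies in $[1/2,1)$.
\item For every complex $z$ with $0<|z|<1$ and every $\delta>0$, the functions
$Z^\pm(\cdot,z)$ have only finitely many zeros in
\[
\s\ge\frac12-\frac{\log(1/|z|)}{2\log\omega}+\delta .
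\]
\end{enumerate}
\end{theorem}

\pf For $z\ne\pm1$ the first statement is Theorem \ref{LY}. As $z\to\pm1$ along the real
axis, $Z^\e(\cdot,z)$ converges to $Z^\e(\cdot,\pm1)$ locally uniformly in $\s>1/2$. The
limit is not identically zero, by (\ref{euler}). Hurwitz's theorem therefore covers
$z=\pm1$.

For the second statement we use the Ruelle--Perron--Frobenius theorem (see \cite{Ma1} and
\cite{MU}). It applies for real $q\ge1/2$ and $0<z<1$, and also for $q>1/2$ and $z=1$. It
says that the spectral radius $r(q,z)$ of $\QQ_{q,z}$ is an algebraically simple eigenvalue.
This eigenvalue is continuous and strictly increasing in $z$, and satisfies
$\partial_qr<0$. Moreover $r(1,1)=1$, and $r\to0$ as $z\to0$.

It follows that for $1/2\le q<1$ there is a unique $z(q)\in(0,1)$ with $r(q,z(q))=1$. For
$q=1/2$ we use here the inequality $r(1/2,z)>r(3/4,z)$. Since $r(1,z)<1$ for $z<1$, the
function $z(q)$ increases from $z_c:=z(1/2)$ to $1$, taking every value in $[z_c,1)$. By
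Theorem \ref{LY}, the points $(q,z(q))$ are the only zeros of $Z^+Z^-$ with $\s\ge1/2$ and
$-1<z<1$, and they are zeros of $Z^+$ alone. They are simple in $q$, because $r$ is simple
and $\partial_qr\ne0$.

The third statement follows from Theorem \ref{high} and (\ref{euler}), since
$Z^\pm(\cdot,z)$ is entire. \qed

By (\ref{ruelle}), for $-1<z<1$ the zeta function $\zeta_F(\cdot,z)$ of the Farey map has
no zeros in $\s\ge1/2$, and no poles there other than $q(z)$.

The Riemann hypothesis for real $z$ does not depend on the reflection $J$, and it survives
an arbitrary unitary twist. Let $\chi$ be a finite-dimensional unitary representation of
${\rm PSL}(2,\Z)$. The primitive hyperbolic classes $P$ correspond to the primitive cyclic
words in $SR$ and $SR^2$ which contain both letters. Let $p(P)$ be the number of letters
and $N(P)$ the norm. For $\s>1$ put
\[
Z(q,z,\chi)=\prod_P\prod_{k\ge0}\det\big(1-z^{p(P)}\chi(P)^{-1}N(P)^{-q-k}\big).
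\]
If $\chi$ is the permutation representation on the cosets of a subgroup of finite index,
this is the two-variable Selberg zeta function of that subgroup.

\begin{theorem}\label{twist}
For $-1<z<1$, the function $Z(\cdot,z,\chi)$ is entire and all its zeros in $\s\ge1/2$ are
real.
\end{theorem}

\pf Put $A=\chi(SR)$ and $B=\chi(SR^2)$. Let $\QQ^A$ and $\QQ^B$ act on vector-valued
functions by (\ref{Q}), with $z^n$ replaced by $z^nA^{-n}$ and $z^nB^{-n}$ respectively. The
trace formula gives $Z=\det(1-\QQ^A\QQ^B)$, as in \cite{CM} for $z=1$. So $Z$ is entire.

At a zero with $\s\ge1/2$ there are non-zero $f_1,f_2$ with $f_1=\QQ^Af_2$ and
$f_2=\QQ^Bf_1$. As in Proposition \ref{three}, the function
\[
\psi(w)=z[f_1(w)+w^{-2q}f_2(1/w)]
\]
is holomorphic and $O((1+|w|)^{-2\s})$ in a sector $|\arg w|<\th_0$ with $\th_0>\pi/2$.
Splitting off the first terms of the two series gives
\[
f_1(w)=A^{-1}\psi(w+1),\qquad f_2(w)=B^{-1}(w+1)^{-2q}\psi\big(1/(w+1)\big).
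\]
So $\psi\ne0$, and the proof of Lemma \ref{wave} shows that its transform (\ref{poisson})
satisfies (\ref{bound}) and
\[
u=z(A^{-1}u\circ SR+B^{-1}u\circ SR^2).
\]

Put $v=\chi(S)^{-1}u\circ S$ and $U=z\sum_{j=0}^2\chi(R)^{-j}v\circ R^j$. Then
$U\circ R=\chi(R)U$, so the three sides still contribute equally to Green's formula. On
vector-valued functions on $E$, let $(Ih)(\xi)=\chi(S)h(-\xi)$. This is a self-adjoint
involution, and it commutes with the even multiplier $\Lambda$. On $E$ we have
\[
U=(1+zI)u,\qquad\partial_\th U=(1-zI)\partial_\th u .
\]
Since $z$ is real, Green's formula gives ${\cal E}(U,U)+3(1-z^2){\cal B}(u,u)=0$. If
$t\ne0$, the imaginary part of this equation contradicts Lemma \ref{quad}, exactly as in
Theorem \ref{LY}. \qed

We now show that the first statement of Theorem \ref{RH} is sharp. Write $\zeta$ for the
Riemann zeta function.

\begin{proposition}\label{sharp}
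Let $q_0=1/2+it_0$, where $t_0>0$ and $Z^+(q_0,1)\ne0$. Fix $\phi\in[-\pi/2,\pi/2]$, and put
$z=e^{-\eta}$ with $\eta=e^{-L+i\phi}$. As $L\to\infty$, the function $Z^+(\cdot,z)$ has a
zero $q=q_0+O(1/L)$ with
\[
\re q=\frac12-\frac{2t_0\phi+\log\cosh\pi t_0+o(1)}{2L}.
\]
\end{proposition}

\pf Lerch's expansion (\cite{E}, 1.11(8)) gives
\[
\sum_{n\ge1}z^n(w+n)^{-2q}
=e^{\eta w}\big[\Gamma(1-2q)\eta^{2q-1}+\zeta(2q,w+1)+O(\eta)\big],
\]
uniformly for $w\in\overline D$ and $q$ near $q_0$. So by (\ref{split}), $\QQ_{q,z}$ is the
sum of the rank-one operator
\[
f\mapsto\Gamma(1-2q)\eta^{2q-1}f(0)e^{\eta w}
\]
and of an operator which tends to $\QQ_{q,1}$ in trace norm. The number $(\QQ_{q,1}^k1)(0)$
is the sum of $b^{-2q}$ over the words of length $k$. Each rational number in $(0,1)$ comes
from two words, the number $1$ from one word, and the empty word contributes $1$. Hence
\[
\big((1-\QQ_{q,1})^{-1}1\big)(0)=2\,\zeta(2q-1)/\zeta(2q),
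\]
first for $\s>1$ and then by continuation. The formula for the determinant of a rank-one
perturbation now gives, uniformly near $q_0$,
\[
Z^+(q,z)=\big(Z^+(q,1)+o(1)\big)\big[1-(h(q)+o(1))\,\eta^{2q-1}\big],
\]
where $h(q)=2\,\Gamma(1-2q)\zeta(2q-1)/\zeta(2q)$. The functional equation
\[
\zeta(1-2it)=2(2\pi)^{-2it}\cosh(\pi t)\,\Gamma(2it)\,\zeta(2it)
\]
shows that $|h(q_0)|=1/\cosh\pi t_0$.

Put $q=q_0+s/L$. Locally uniformly in $s$, the bracket equals $1-c_Le^{-2s}+o(1)$, where
$|c_L|=e^{-2t_0\phi}/\cosh\pi t_0$. The function $1-c_Le^{-2s}$ has a zero with
$\re s=\frac12\log|c_L|$ and $|\im s|\le\pi/2$. Rouch\'e's theorem completes the proof. \qed

\begin{remark}
Taking $\phi=0$, we see that the zeros of $Z^+(\cdot,z)$ accumulate on the whole critical
line as $z\to1^-$. So $1/2$ cannot be replaced by a smaller constant. If $\phi<0$, then
$\im z>0$, and for small $t_0$ the zero lies to the right of the line. So the theorem fails
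along every ray $\arg\eta=\phi$ that leaves the half-disk.
\end{remark}

Finally, we apply Theorem \ref{RH} to the counting of periodic continued fractions. For
$V\in C_c^\infty(0,\infty)$ put $\tilde V(q)=\int_0^\infty V(x)x^{q-1}dx$.

\begin{corollary}\label{pot}
For every $\delta>0$, uniformly in $-1<z<1$ and $X\ge1$,
\[
\sum_\gamma z^{p(\gamma)}\log N(\gamma)\;V\Big(\frac{N(\gamma)}X\Big)
=\tilde V(q(z))\,X^{q(z)}+O_{V,\delta}(X^{1/2+\delta}).
\]
The main term is to be omitted when $z<z_c$.
\end{corollary}

\pf We may assume that $\delta$ is small. Let $Z_0=Z^+/(q-q(z))$ if $z\ge z_c$, and
$Z_0=Z^+$ otherwise. By Theorem \ref{RH}, $Z_0$ is holomorphic and has no zeros in
$\s>1/2$. By the maximum principle it satisfies (\ref{order}) for
$1/2+\delta/2\le\s\le7/2$. By (\ref{euler}), $|Z_0(2+it)|\ge(1+|t|)^{-1}/C$. The
Borel--Carath\'eodory inequality on disks centred at $2+it$ then gives
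\[
Z_0'/Z_0=O_\delta(1+t^2)\qquad\hbox{for }1/2+\delta\le\s\le2,
\]
uniformly in $z$. The logarithmic derivative of $Z^-(q+1,z)$ is bounded in this strip, by
(\ref{euler}).

By (\ref{ruelle}) and Mellin inversion,
\[
\sum_\gamma\sum_{k\ge1}z^{kp(\gamma)}\log N(\gamma)\,V\Big(\frac{N(\gamma)^k}X\Big)
=\frac1{2\pi i}\int_{\s=2}\partial_q\log\frac{Z^+(q,z)}{Z^-(q+1,z)}\,\tilde V(q)X^qdq .
\]
The function $\tilde V$ is entire and decays rapidly in vertical strips. The term
$1/(q-q(z))$ therefore contributes $\tilde V(q(z))X^{q(z)}+O(1)$. In the other terms we move
the contour to $\s=1/2+\delta$, and obtain $O(X^{1/2+\delta})$. Since
$\sum_\gamma N(\gamma)^{-1-\delta}$ converges, the terms with $k\ge2$ also contribute
$O(X^{1/2+\delta})$. \qed

\end{document}
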